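# Fermionic trimers in spin-dependent optical lattices at arbitrary coupling and quasi-momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound states of two heavy fermions and one light fermion in the one-dimensional attractive Hubbard model with spin-dependent tunneling. We prove that any mass asymmetry binds a trimer at every total quasi-momentum and every interaction strength, and we obtain its binding energy near the symmetric point in closed form. For large asymmetry we determine the number of trimers, which appear along an explicit geometric sequence of tunneling ratios. At the zone boundary an excited trimer can exist for arbitrarily small asymmetry.

## I. Introduction

In an optical lattice the effective masses of two atomic species can be tuned independently [1]. This matters in one dimension, where the few-body bound states of a mixture are the building blocks of its low-density phases. The simplest description is the asymmetric Fermi-Hubbard model

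$$
H=-\sum_{i\sigma}t_\sigma\,(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad U<0,\quad t_\sigma>0 . \tag{1}
$$

For equal tunneling rates the Bethe Ansatz gives no bound state larger than a pair [2]. Orso, Burovski and Jolicoeur [3,4] solved the Mattis equation [5] for two $\downarrow$ fermions and one $\uparrow$ fermion numerically, at total quasi-momentum $P=0$. They found a trimer for $t_\downarrow<t_\uparrow$ and excited trimers for $t_\downarrow\ll t_\uparrow$, and they solved the limits $t_\downarrow=0$ and $U=-\infty$ analytically. In the continuum, critical mass ratios have been computed for trimers [6] and for larger clusters [7].

Rigorous lattice results concern mainly two limits. One is strong coupling, treated in three dimensions in Ref. [8] and in two dimensions in Refs. [9,10]; see Ref. [10] for references to the chain. The other is that of immobile heavy particles [11]. To our knowledge, no earlier work proves binding on the chain for all couplings and momenta, or counts the excited states when the heavy fermions move.

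Here we do both. Let $N$ be the number of trimers, that is, of eigenvalues below the continuum at fixed $P$, counted with multiplicity. We prove the following for every $U<0$ and every $P$.

**(a)** If $t_\downarrow<t_\uparrow$, then $N\ge1$.

**(b)** Let $t_\downarrow$ be sufficiently close to $t_\uparrow$, and exclude the single case $P=\pi$, $|U|=2t_\uparrow$. Then $N=0$ for $t_\downarrow\ge t_\uparrow$. For $t_\downarrow<t_\uparrow$ one has $N=2$ if $P=\pi$ and $|U|<2t_\uparrow$. Otherwise $N=1$, and the binding energy is given by Eq. (22).

**(c)** Define $\kappa$ by $\sinh\kappa=|U|/2t_\uparrow$. As $t_\downarrow\to0$,

$$
N=\left\lfloor \frac1\kappa\,\ln\frac{2t_\uparrow\sinh^2\kappa}{t_\downarrow\,|\cosh\kappa+e^{iP}|}+o(1)\right\rfloor . \tag{2}
$$

We also show that $N=0$ at $P=0$ for all $t_\downarrow\ge t_\uparrow$. For $P\neq0$ we exclude trimers on that side only near the symmetric point.

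Section II sets up the integral equation. Section III deals with the lowest trimer and Sec. IV with the excited ones. Section V contains our conclusions.

## II. Integral equation for trimers

We measure energies from the band center and write $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. At fixed $P$ the wave function $\psi(k,q)$ is antisymmetric in the quasi-momenta of the $\downarrow$ fermions, and

$$
H=\mathcal E-|U|\,\Gamma^\dagger\Gamma,\qquad (\Gamma\psi)(k)=\sqrt2\int_q\psi(k,q),
$$

$$
\mathcal E(k,q)=-2t_\downarrow(\cos k+\cos q)-2t_\uparrow\cos(P-k-q).
$$

An atom of quasi-momentum $k$ far from a pair has energy

$$
\epsilon(k)=-2t_\downarrow\cos k-\Omega(k),\qquad \Omega(k)=\sqrt{U^2+4\,|t_\downarrow+t_\uparrow e^{i(k-P)}|^2}. \tag{3}
$$

The continuum starts at $\Sigma=\min\epsilon$, which lies strictly below $\min\mathcal E$. For $E\le\Sigma$ we define

$$
Q_E=\frac1{|U|}-\Gamma(\mathcal E-E)^{-1}\Gamma^\dagger=m_E+K_E . \tag{4}
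$$

Here $K_E$ is the integral operator with kernel $1/(\mathcal E(k,q)-E)$, and $m_E$ is multiplication by $1/|U|-I_E(k)$, where $I_E(k)=\int_qK_E(k,q)$. The Mattis equation of Ref. [4] is $Q_EA=0$, with $A=|U|\Gamma\psi$.

Carrying out the integral gives $I_E^{-2}=U^2+(\epsilon-E)(\epsilon-E+2\Omega)$. Hence

$$
m_E(k)=\rho_E(k)\,[\epsilon(k)-E], \tag{5}
$$

where $\rho_E$ is analytic and positive, and equals $\Omega/|U|^3$ wherever $\epsilon=E$. The kernel $K_E$ is analytic too, so its matrix elements in position space decay exponentially in both indices. Note also that $Q_E1=1/|U|$.

We call the *index* of a Hermitian form the largest dimension of a subspace on which it is negative. The operators $H-E$ and $Q_E$ are the two Schur complements of

$$
\begin{pmatrix}\mathcal E-E&-\Gamma^\dagger\\-\Gamma&1/|U|\end{pmatrix},
$$

whose diagonal blocks are positive. They therefore have the same index and the same number of zero modes (the Birman-Schwinger principle). For $E<\Sigma$ both numbers are finite, since $m_E>0$ and $K_E$ is compact. Thus

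$$
N={\rm index}\,(H-\Sigma)={\rm index}\,Q_\Sigma . \tag{6}
$$

## III. Ground state solution

### A. Existence at every quasi-momentum

We construct a state with energy below $\epsilon(k)$, for any given $k$. It is a Slater determinant in the frame of the $\uparrow$ fermion, a form suggested by the exact equal-mass solutions [12].

Let $n_1,n_2$ be the positions of the $\downarrow$ fermions relative to the $\uparrow$ fermion. We extract the factor $e^{ik(n_1+n_2)}$ from the wave function and set

$$
s=\frac{\Omega(k)+|U|}2,\qquad a=\frac{t_\downarrow e^{ik}}s,\qquad b=\frac{t_\uparrow e^{i(2k-P)}}s,\qquad w=\bar a+\bar b .
$$

Equation (3) gives $1+|w|^2=\Omega/s$ and $\gamma\equiv1-|w|^2=|U|/s$. The mass asymmetry is measured by

$$
\Delta\equiv\frac{t_\uparrow^2-t_\downarrow^2}{s^2}=|b|^2-|a|^2=|w|^2-2\,{\rm Re}(aw). \tag{7}
$$

With the difference operator $Df(n)=f(n+1)-f(n)$, the Hamiltonian becomes

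$$
L\equiv\frac{H-\epsilon(k)}s=h_1+h_2+|1-w|^2-bD_1D_2-\bar bD_1^\dagger D_2^\dagger,\qquad h=-\bar wD-wD^\dagger-\gamma\,\delta_{n0}. \tag{8}
$$

It commutes with the operation $\mathcal C$ of complex conjugation combined with $n\to-n$.

We need a few orbitals. Let $e_0(n)=\delta_{n0}$. For $n\ge1$ let

$$
e_+(n)=w^{n-1},\qquad \chi_+(n)=\frac{1-w^n}{1-w},
$$

and let both vanish for $n\le0$. Put $e_-=\mathcal Ce_+$ and $\chi_-=\mathcal C\chi_+$. The pair orbital is $\phi=e_0+we_++\bar we_-$. Direct substitution gives

$$
\begin{aligned}
h\phi&=-|1-w|^2\phi, & h\chi_+&=-\bar we_0+w(1-\bar w)e_+,\\
D\chi_+&=e_0+we_+, & D\phi&=(1-\bar w)e_--(1-w)(e_0+we_+),\\
D^\dagger\chi_+&=-e_+, & D^\dagger\phi&=(1-w)e_+-(1-\bar w)(e_0+\bar we_-).
\end{aligned}
$$

Write $f\wedge g=(f\otimes g-g\otimes f)/\sqrt2$ and $\psi_\pm=\phi\wedge\chi_\pm$. These relations and Eq. (7) yield

$$
L\psi_+=\alpha\,e_0\wedge e_++\beta\,e_0\wedge e_--(1-\bar w)\Delta\;e_-\wedge e_+ , \tag{9}
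$$

$$
\alpha=|w|^2+\bar a(1-\bar w),\qquad \beta=\bar w-a(1-\bar w).
$$

Applying $\mathcal C$ gives $L\psi_-$. The states $\psi_\pm$ are not normalizable, but $L\psi_\pm$ decays exponentially.

The overlaps we need are $\langle\phi,e_-\rangle=w/\gamma$ and $S\equiv\langle\chi_+,e_+\rangle=1/[\gamma(1-w)]$. They give

$$
M_1\equiv\langle\psi_+,L\psi_+\rangle=S\Big[\alpha-\frac{w(1-\bar w)\Delta}\gamma\Big],\qquad
M_2\equiv\langle\psi_+,L\psi_-\rangle=S\Big[\bar\beta+\frac{w(1-w)\Delta}\gamma\Big].
$$

Expanding the definitions of $\alpha$ and $\beta$, one finds

$$
|\beta|^2-|\alpha|^2=\gamma\Delta,\qquad \beta w(1-w)+\bar\alpha w(1-\bar w)=\gamma|w|^2 . \tag{10}
$$

The terms in $\Delta^2$ cancel in $|M_2|^2-|M_1|^2$, and we are left with

$$
|M_2|^2-|M_1|^2=|S|^2\,(1+|w|^2)\,\Delta . \tag{11}
$$

Now take $\psi=\mu\psi_++\bar\mu\psi_-$ with $|\mu|=1$. By the symmetry $\mathcal C$,

$$
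W\equiv\langle\psi,L\psi\rangle=2\,{\rm Re}\,(M_1+\bar\mu^2M_2). \tag{12}
$$

If $t_\downarrow<t_\uparrow$, Eq. (11) gives $|M_2|>|M_1|$. The choice $\bar\mu^2M_2=-|M_2|$ then makes $W$ negative.

To obtain a normalizable state we multiply by $\eta=e^{-\varepsilon(|n_1|+|n_2|)}$ and use the standard localization identity [13]

$$
\langle\eta\psi,L\eta\psi\rangle={\rm Re}\,\langle\eta^2\psi,L\psi\rangle-\tfrac12\sum_{\mathbf n,\mathbf n'}(\eta_{\mathbf n}-\eta_{\mathbf n'})^2\,\bar\psi_{\mathbf n}L_{\mathbf n\mathbf n'}\psi_{\mathbf n'} .
$$

The first term tends to $W$ as $\varepsilon\to0$. The second is $O(\varepsilon)$, because $L$ connects only neighboring sites and $|\psi|\le C(|w|^{|n_1|}+|w|^{|n_2|})$. So $H-\epsilon(k)$ has a negative expectation value for small $\varepsilon$. Taking $k$ at the minimum of $\epsilon$ proves statement (a).

### B. The symmetric point

From now on $t_\uparrow=1$ unless stated otherwise. The absence of trimers at $t_\downarrow=1$ is known from the Bethe Ansatz [2]. We give a direct proof, because we need to extend it to the threshold $E=\Sigma$. It rests on a rank-two commutator, as in the theory of integrable kernels [14].

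For $E\le\Sigma$ define

$$
\tau(k)=\tan\frac{k-P}2,\qquad \lambda(k)=\sin k+\Big(\cos k+\frac E2\Big)\tau(k).
$$

At $t_\downarrow=1$ one has $\lambda(k)+\frac12(\mathcal E-E)\tau(k)=\sin k+\sin q+\sin(P-k-q)$, which is symmetric in $k$ and $q$. Therefore

$$
[\lambda(k)-\lambda(q)]\,K_E(k,q)=-\tfrac12[\tau(k)-\tau(q)]. \tag{13}
$$

Letting $q\to k$ shows that $\lambda$ is strictly decreasing. It has a simple pole at $k=P+\pi$, because $E<\mathcal E(P+\pi,q)=2\cos P$. So it takes every real value exactly once.

The function $\nu=1/(\lambda-i)$ is thus one-to-one on the circle. Both $\nu$ and $\nu\tau$ are smooth, and $\int\nu\ne0$ since ${\rm Im}\,\nu>0$ away from the pole. Equation (13) becomes

$$
(\nu Q_E-Q_E\nu)f=\tfrac12\,\nu\tau\!\int\!\nu f-\tfrac12\,\nu\!\int\!\nu\tau f . \tag{14}
$$

Suppose $Q_EA=0$. Since $Q_E1=1/|U|$, the mean $\int A$ vanishes. Define

$$
\mathcal RA=\nu\,(A-c_A),\qquad c_A=\int\nu A\Big/\!\int\nu ,
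$$

which also has zero mean. Equation (14) with $f=A-c_A$ shows that $Q_E\mathcal RA$ is a multiple of $\nu$. Its mean is $\int\mathcal RA/|U|=0$, so the multiple is zero. Thus *$\mathcal R$ maps solutions to solutions.*

If the square-integrable solutions form a nonzero space of finite dimension, $\mathcal R$ has an eigenvector in it:

$$
(\nu-\nu_0)A=c_A\nu .
$$

If $c_A=0$, then $A=0$. If $\nu_0=0$, then $A$ is a constant of zero mean, so again $A=0$. Otherwise $A$ is a nonzero multiple of $1/(\lambda-\lambda_0)$ with $\lambda_0=i+1/\nu_0$. For real $\lambda_0$ this function is not square integrable. For nonreal $\lambda_0$ its imaginary part has a fixed sign, so its mean is not zero. Every case is contradictory, and therefore $N=0$ at $t_\downarrow=t_\uparrow$ for all $P$.

At $P=0$ the conclusion extends to all $t_\downarrow\ge t_\uparrow$. Keep $T=t_\uparrow+t_\downarrow$ fixed. Then $\Sigma=-2t_\downarrow-\sqrt{U^2+4T^2}$, so $H-\Sigma$ is an affine function of $t_\uparrow\in[0,T/2]$. It is nonnegative at $t_\uparrow=T/2$, as just shown. It is also nonnegative at $t_\uparrow=0$, where two free fermions see a static well with a single bound orbital. Hence it is nonnegative in between.

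### C. Binding energy

We now let $t_\downarrow$ be close to 1 and perturb around the threshold solutions, in the spirit of Ref. [15].

*Minima of the band.* At $t_\downarrow=1$ the minima of $\epsilon$ are the zeros of the nonnegative trigonometric polynomial

$$
I_\Sigma^{-2}-U^2=(\Sigma+2\cos k)^2-U^2-8-8\cos(P-k).
$$

If there are two minima, or a degenerate one, this is the square of a real polynomial of degree one. Its second harmonic forces that polynomial to be $\pm2\cos k$ plus a constant, and so $\sin P=0$.

For $P=0$ there is a single nondegenerate minimum. For $P=\pi$, $\epsilon$ is a strictly convex function of $\cos k$ with slope $4/\Omega-2$. It has one nondegenerate minimum if $|U|>2$, and two if $|U|<2$.

Apart from the excluded case, there are thus $r=1$ or $r=2$ nondegenerate minima $k_j$. They persist and move smoothly when $t_\downarrow$ varies; for $r=2$ they stay degenerate in energy by parity.

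*Threshold solutions.* Let $p(k)=\prod_j(1-e^{i(k-k_j)})$, and write $A_n=\int_ke^{ikn}A(k)$. We consider the space $\mathcal D$ of sequences with finite norm

$$
\|A\|_{\mathcal D}^2=\|pA\|^2+\sum_{n=0}^{r-1}|A_n|^2 .
$$

Its elements grow at most like $|n|^{1/2}$. Finitely supported sequences are dense in it, so $Q_\Sigma$ still has index $N$.

In the coordinates $(pA,A_0,\dots,A_{r-1})$, the form $Q_\Sigma$ is multiplication by the positive function $m_\Sigma/|p|^2$ plus a compact operator. It depends continuously on $t_\downarrow$ in norm. At $t_\downarrow=1$ it is nonnegative, so it has a finite-dimensional kernel with a gap above it.

This kernel has dimension at most $r$. Indeed, Eq. (14) holds on $\mathcal D$, so $\mathcal R$ preserves the kernel. The product $\prod_j[\mathcal R-\nu(k_j)]$ maps it into square-integrable solutions, and these vanish by Sec. III B. Moreover, each factor annihilates at most one direction. A null vector is determined by $c_A$, because $c_A=0$ forces $A\propto\delta(k-k_j)$, and the zero mean then gives $A=0$.

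We obtain $r$ solutions from Sec. III A by taking $k=k_j$. At $\Delta=0$, Eq. (7) gives $\alpha=\bar a+aw\neq0$. We can therefore choose $\mu$ such that

$$
\bar\mu^2\bar\beta=-\alpha\,|\beta|/|\alpha| . \tag{15}
$$

By Eqs. (9) and (10), the residual $R=(H-\Sigma)\psi=sL\psi$ is then $O(\Delta)$. Let $A=|U|\Gamma\psi$ and $G=(\mathcal E-\Sigma)^{-1}$. From $\psi=G(\Gamma^\dagger A+R)$ we get, for the states built on minima $i$ and $j$,

$$
Q_\Sigma A^{(j)}=\Gamma GR^{(j)}=O(\Delta),\qquad \langle A^{(i)},Q_\Sigma A^{(j)}\rangle=\langle\psi^{(i)},R^{(j)}\rangle+O(\Delta^2). \tag{16}
$$

At $\Delta=0$ the $A^{(j)}$ are independent and span the kernel. For small $\Delta$, the form is therefore bounded below by a positive constant on their orthogonal complement in $\mathcal D$. Eliminating this complement shows that

$$
N={\rm index}\,\big[\langle\psi^{(i)},R^{(j)}\rangle+O(\Delta^2)\big]_{i,j=1}^r . \tag{17}
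$$

The diagonal entries equal $sW$. To evaluate them, note that $\epsilon'(k)=0$ is equivalent to ${\rm Im}[a(1+|w|^2-2w)]=0$. At $\Delta=0$,

$$
\alpha(1-\bar w)=\gamma\,{\rm Re}\,a-i\,{\rm Im}[a(1+|w|^2-2w)],
$$

so $M_1={\rm Re}\,a/|1-w|^2$. This number is positive, since $\alpha\ne0$ and $L\ge0$.

For small $\Delta$, both $M_1$ and $-\bar\mu^2M_2$ consequently have phases $O(\Delta)$. Equations (11) and (12) then give

$$
W=2(|M_1|-|M_2|)+O(\Delta^2)=-\frac{(1+|w|^2)\,\Delta}{\gamma^2\,{\rm Re}\,a}+O(\Delta^2). \tag{18}
$$

For $r=1$ this proves the count in statement (b). The case $r=2$ is completed in Sec. IV A.

*Energy of the shallow trimer.* Let $r=1$, with minimum at $k_0$, and let $\Delta>0$. Write $E=\Sigma-E_b$ for the trimer energy and $J=\epsilon''(k_0)/2$. By continuity of $H$ and $\Sigma$, $E_b\to0$ as $\Delta\to0$.

Normalize the solution of $Q_EB=0$ so that $B-A$ is orthogonal to $A$ in $\mathcal D$. Since $Q_\Sigma\le Q_E$, we have $\langle B,Q_\Sigma B\rangle\le0$. The gap and Eq. (16) then imply $\|B-A\|_{\mathcal D}\to0$.

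In $B=-K_EB/m_E$ the numerator is analytic and bounded in a fixed strip around the real axis. If the strip is narrow enough, $m_E$ has only two zeros in it,

$$
k_\pm=k_0\pm i\omega+O(\omega^2),\qquad \omega=\sqrt{E_b/J}.
$$

Shifting the contour gives

$$
B_n=B_\pm e^{ik_\pm n}+O(e^{-c|n|})\qquad(n\gtrless0), \tag{19}
$$

uniformly in $\Delta$. The sequence $A_n=-|U|e^{ik_0n}(\mu\chi_++\bar\mu\chi_-)$ has the same form with $\omega=0$ and $|A_\pm|=|U|/|1-w|$. Pointwise convergence therefore implies $B_\pm-A_\pm\to0$.

We now use the identity

$$
0=\langle Q_\Sigma A,B\rangle+\langle A,(Q_E-Q_\Sigma)B\rangle . \tag{20}
$$

The first term is $sW[1+o(1)]$. In the second, $K_E-K_\Sigma$ contributes only $O(E_b)$. By Eqs. (5) and (19), $m_E-m_\Sigma$ contributes

$$
\frac{\Omega}{|U|^3}\,\frac{E_b}{\omega}\,\big(|A_+|^2+|A_-|^2\big)[1+o(1)] .
$$

Inserting Eq. (18) and $\Omega/|U|=(1+|w|^2)/\gamma$, we find

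$$
\sqrt{JE_b}=\frac{s\Delta\,|1-w|^2}{2\gamma\,{\rm Re}\,a}\,[1+o(1)]. \tag{21}
$$

In the original units, with $t=t_\uparrow$, this reads

$$
E_b\simeq\frac{2(t_\uparrow-t_\downarrow)^2}{\epsilon''(k_0)}\left[\frac{\Omega(k_0)-2t\cos k_0-2t\cos(P-2k_0)}{U\cos k_0}\right]^2 , \tag{22}
$$

where $k_0$, $\epsilon$ and $\Omega$ are evaluated at the symmetric point.

At $P=0$ we have $k_0=0$ and $\Omega=\sqrt{U^2+16t^2}$, so that

$$
E_b\simeq\frac{(t_\uparrow-t_\downarrow)^2}{t}\,\frac{\Omega\,(\Omega-4t)}{(\Omega+2t)(\Omega+4t)} .
$$

For $|U|\to\infty$ this reproduces the result $(t_\uparrow-t_\downarrow)^2/t_\uparrow$ of Refs. [3,4]. For weak attraction it becomes $(1-t_\downarrow/t_\uparrow)^2/12$ times the binding energy of the pair.

## IV. Excited bound states

### A. Zone boundary

Let $P=\pi$ and $g\equiv|U|/2<1$, so that there are two minima $\pm k_0$. Since $H$ is real in position space, we can take the second trial state to be the complex conjugate of the first. The off-diagonal entry in Eq. (17) is then $sW'$, where

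$$
W'=\sum_{n_1,n_2}\zeta^{2(n_1+n_2)}\,\psi\,(L\psi),\qquad \zeta=e^{ik_0}.
$$

We need it only to first order in $\Delta$, so all coefficients can be evaluated at $t_\downarrow=1$. There $\Omega=2$, $s=1+g$ and $\zeta+\bar\zeta=1+g^2$. With $v\equiv\zeta w=(1-\bar\zeta)/s$, one finds

$$
\alpha=\frac{1+g\bar\zeta}{s^2},\qquad \beta=-\zeta^3\alpha,\qquad 1-w=gs\alpha,\qquad \mu=\bar\zeta^{3/2}\frac{\bar\alpha}{|\alpha|},\qquad \bar v^2=-\zeta\,\frac{1-g}{1+g}.
$$

Equations (9), (10) and (15) give $L\psi=\xi\,e_0\wedge e_++\bar\xi\,e_0\wedge e_-+\xi'\,e_-\wedge e_+$, with

$$
\xi=-\frac{\mu\gamma\Delta}{2\bar\alpha}=-\frac{g\Delta\,\bar\zeta^{3/2}}{s|\alpha|},\qquad \xi'=-2i\Delta\,{\rm Im}[\mu(1-\bar w)]=2\zeta\bar v\,\xi .
$$

The two geometric sums that enter $W'$ are

$$
\sum_n\zeta^{2n}\chi_+e_+=\frac{\zeta^2}{(1-\zeta v)(1-v^2)},\qquad \sum_n\zeta^{2n}\phi\,e_-=\frac{\bar\zeta\bar v}{1-\bar v^2}.
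$$

Using $s\zeta\alpha(1-\zeta v)=1-\bar v^2$, we obtain

$$
W'=2\,{\rm Re}\,\frac{\mu\xi\,\zeta^2(1+\bar v^2)}{(1-\zeta v)\,|1-v^2|^2}=-\frac{2g\Delta\,(1-|v|^4)}{|1-v^2|^4}=-\frac{8g^2s^2\Delta}{(1+g^2)^2(3-g^2)^2}.
$$

Equation (18) gives $W=-s^2\Delta/[g^2(1+g^2)]$ to the same order. Therefore, as $\Delta\to0$,

$$
\frac{W'}{W}\to\frac{8g^4}{(1+g^2)(3-g^2)^2}<1, \tag{23}
$$

where the inequality follows from $1+g^2>2g^4$ and $(3-g^2)^2>4$.

Both eigenvalues $W\pm W'$ have the sign of $-\Delta$. Hence $N=2$ just below the symmetric point and $N=0$ just above it, which completes statement (b). At the zone boundary, an excited trimer does not require the large mass asymmetry found at $P=0$ in Ref. [4].

### B. Large mass asymmetry

We now take $t_\downarrow\to0$ and write $x=e^{-\kappa}$. Expanding Eq. (3), we see that $\epsilon$ has a single minimum $k_0$ and that

$$
\epsilon(k)-\Sigma=2J\,[1-\cos(k-k_0)]\,[1+O(t_\downarrow)],\qquad J=t_\downarrow\Big|1+\frac{e^{iP}}{\cosh\kappa}\Big| .
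$$

Moreover, $\rho_\Sigma=\rho_0+O(t_\downarrow)$ with $\rho_0=2\cosh\kappa/|U|^3$. The kernel is

$$
K_\Sigma(k,q)=\frac1{|U|}\sum_nx^{|n|}e^{in(P-k-q)}+O(t_\downarrow),
$$

and the remainder estimate holds in a fixed complex neighborhood of the real momenta.

After removing the phase $e^{ik_0n}$ from $A_n$, and with $\theta=P-2k_0$, we have

$$
\frac{\langle A,Q_\Sigma A\rangle}{\rho_0J}=[1+O(t_\downarrow)]\,\|DA\|^2+z\sum_nx^{|n|}e^{in\theta}\bar A_nA_{-n}+Y, \tag{24}
$$

$$
z=\frac{1}{|U|\rho_0J}=\frac{2\sinh^2\kappa}{t_\downarrow\,|\cosh\kappa+e^{iP}|},\qquad |Y|\le C\Big(\sum_ne^{-c|n|}|A_n|\Big)^2 .
$$

*A solvable model.* Pairing the sites $n$ and $-n$ leads to the two-component operator

$$
\mathcal G(z)=\Lambda+z\,x^nX_n,\qquad X_n=\begin{pmatrix}0&e^{in\theta}\\e^{-in\theta}&0\end{pmatrix},\qquad n\ge1 .
$$

Here $\Lambda=D^\dagger D$, with a Dirichlet condition at $n=0$, so that $\Lambda^{-1}_{nn'}=\min(n,n')$. Shifting $n$ changes $X_n$ only by a constant unitary transformation.

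The operator $\mathcal B=\Lambda^{-1/2}x^nX_n\Lambda^{-1/2}$ is of trace class and of infinite rank. It anticommutes with ${\rm diag}(1,-1)$, so its nonzero eigenvalues are $\pm1/z_j$, with $0<z_1\le z_2\le\cdots$. The $z_j$ tend to infinity uniformly in $\theta$. The index of $\mathcal G(z)$ is $N_0(z)=\#\{j:z_j<z\}$.

Up to a shift, $\mathcal G(z/x)$ is $\mathcal G(z)$ with one more site attached, carrying the block $2+zX_0$. For $z>2$ this block has one negative eigenvalue, and its inverse has norm $1/(z-2)$. Eliminating it changes $\mathcal G(z)$ on the first site only, by a form lying between $\pm\Lambda/(z-2)$. For $z\ge6$ it follows that

$$
N_0(z-2)\le N_0(z/x)-1\le N_0(z+2).
$$

Thus $|xz_{j+1}-z_j|\le2$ once $z_j\ge8$. Summing these inequalities shows that $x^jz_j$ has a limit $z_*>0$, and that $|z_j-z_*x^{-j}|\le2/(1-x)$ for large $j$.

To find $z_*$, we evaluate the determinant $F(z)=\det(1+z\mathcal B)=\prod_j(1-z^2/z_j^2)$ in two ways. It is the limit of $\det\mathcal G(z)$ on finite chains with a free right end, for which $\det\Lambda=1$. Eliminating all sites but the attached one gives, for real $y\to\infty$,

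$$
\frac{F(iy/x)}{F(iy)}=\det\big[2+iyX_0-\mathcal G(iy)^{-1}_{11}\big]=y^2[1+O(1/y)].
$$

Here we used $\|\mathcal G(iy)^{-1}_{11}\|\le\Lambda^{-1}_{11}=1$, which follows from $\|(1+iy\mathcal B)^{-1}\|\le1$.

The product formula gives instead

$$
\frac{F(iy/x)}{F(iy)}=\Big(1+\frac{y^2}{x^2z_1^2}\Big)\prod_{j\ge1}\frac{1+y^2/(xz_{j+1})^2}{1+y^2/z_j^2}\simeq\frac{y^2}{z_*^2}.
$$

Indeed, each factor lies between 1 and its limit $z_j^2/(xz_{j+1})^2$, and the product of these limits telescopes to $(xz_1/z_*)^2$. Comparing the two results gives $z_*=1$. Hence

$$
z_j=x^{-j}+O(1), \tag{25}
$$

uniformly in $\theta$. For $\theta=0$, the determinant $F$ factorizes into Hahn-Exton $q$-Bessel functions, whose zeros were studied in Ref. [16].

*Return to the three-body problem.* Fix a small $\delta>0$. Since $|A_n|\le|A_0|+|n|^{1/2}\|DA\|$, there are constants $n_0$ and $C'$, independent of $t_\downarrow$, such that

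$$
|Y|\le\delta\,\|DA\|^2+C'\sum_{|n|\le n_0}|A_n|^2 .
$$

Inserting this in Eq. (24) gives an upper and a lower bound on $Q_\Sigma$.

In either bound, the block on the sites $|n|\le n_0$ equals $z$ times a matrix with eigenvalues $1,\pm x,\dots,\pm x^{n_0}$, plus $O(1)$. For large $z$ it has $n_0$ negative eigenvalues and an inverse of order $1/z$. Eliminating it leaves the model operator, with $\Lambda$ multiplied by a factor between $1-3\delta$ and $1+3\delta$. Therefore, for small $t_\downarrow$,

$$
n_0+N_0\Big(\frac{zx^{n_0}}{1+3\delta}\Big)\le N\le n_0+N_0\Big(\frac{zx^{n_0}}{1-3\delta}\Big).
$$

As $\delta$ is arbitrary, Eq. (25) gives $N=\lfloor\kappa^{-1}\ln z+o(1)\rfloor$. This is statement (c).

Equivalently, for large $n$ the $n$-th trimer appears at

$$
\frac{t_\downarrow^{(n)}}{t_\uparrow}\simeq\frac{2\sinh^2\kappa}{|\cosh\kappa+e^{iP}|}\,e^{-n\kappa}. \tag{26}
$$

At $P=0$ this is simply $t_\downarrow^{(n)}\simeq E_{\rm pair}\,e^{-n\kappa}$, where $E_{\rm pair}=\sqrt{U^2+4t_\uparrow^2}-2t_\uparrow$ is the binding energy of a pair with a static heavy fermion. For $U=-2t_\uparrow$, the case plotted in Ref. [4], it gives $t_\downarrow^{(n)}\simeq2(\sqrt2-1)^{n+1}t_\uparrow$.

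## V. Conclusions

We have shown that the asymmetric attractive Hubbard chain has a trimer band across the whole Brillouin zone if and only if $t_\downarrow<t_\uparrow$, at every coupling. Equation (22) gives the onset of binding from weak to strong attraction. At the zone boundary, two trimers emerge together from the symmetric point when $|U|<2t_\uparrow$.

The infinite series of levels at $t_\downarrow=0$ is cut off by the motion of the heavy fermions according to Eq. (2). Asymptotically, the $n$-th level survives as long as its static binding energy $2t_\uparrow\sinh\kappa\tanh\kappa\,e^{-n\kappa}$ exceeds the relative hopping $J$ of atom and pair.

We have not determined $N$ at intermediate asymmetries. Nor have we excluded trimers of two light fermions and a heavy one at $P\neq0$ away from the symmetric point.
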